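\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\UUU}{\mathfrak U}
\newcommand{\VVV}{\mathfrak V}
\newcommand{\MMM}{\mathfrak M}
\newcommand{\vd}{\mathsf B}
\newcommand{\ut}{\underline t}
\newcommand{\us}{\underline s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
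\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Li's theorem on the standard slice]{A Short Proof of Li's Theorem on the Standard Slice of Stability Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chunyi Li proposed a family $\Stab_H^*(X)$ of stability conditions on a smooth polarized variety $(X,H)$. He showed that, when it exists, the family is unique, induces stability conditions on subvarieties, is geometric, and satisfies a vanishing lemma and a Bogomolov type bound. We give a short proof of these five statements. A linear deformation of the central charge shows that the normalized character of a stable object is an average of $\dim X$ normalized characters $e^{tH}$. Comparing phases then reduces to comparing the arguments of two polynomials on the real line. The proof uses no reduced stability conditions, no quadratic forms and no theorem on induced t-structures.
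\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Every smooth complex projective variety is now known to carry a stability condition in the sense of \cite{Bri07}; see \cite{Li26}. Before proving this, Li \cite{Li25} gave a conjectural description of a full-dimensional family of stability conditions and derived five consequences from it. The purpose of this note is to obtain these consequences directly.

\subsection{The standard slice}
Fix an irreducible smooth complex projective variety $X$ of dimension $n\geq1$ and an ample divisor $H$. Let $\Lambda_H\subset\Lambda_\R=\R^{n+1}$ be the lattice of vectors
\[
\lambda_H(E)=(H^n\ch_0(E),H^{n-1}\ch_1(E),\dots,\ch_n(E)),\qquad E\in\Db(X).
\]
We write $\Stab_H(X)$ for the space of stability conditions with the support property for this lattice.

\begin{Con}[{\cite[Conjecture 1.1]{Li25}}]\label{conj}
There is a subset $\Stab^*_H(X)\subset\Stab_H(X)$ such that:
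\begin{enumerate}[(a)]
\item taking central charges maps $\Stab_H^*(X)$ homeomorphically onto the set $\UUU_n$ below;
\item if $\sigma\in\Stab^*_H(X)$, then $\sigma\otimes\cO_X(H)\in\Stab_H^*(X)$.
\end{enumerate}
\end{Con}

\begin{Not}
Put $\Rb=\R\cup\{+\infty\}$, and let
\[
\gamma_t=\left(1,t,\tfrac{t^2}{2!},\dots,\tfrac{t^n}{n!}\right)\quad(t\in\R),\qquad \gamma_{+\infty}=(0,\dots,0,1).
\]
For a tuple $\ut=(t_1<\dots<t_n)$ in $\Rb$, define a real linear form $\vd_{\ut}$ on $\Lambda_\R$ by requiring, for all $u\in\R$,
\begin{equation}\label{eq:B}
\vd_{\ut}(\gamma_u)=\frac1{n!}\prod_{j\leq n}(u-t_j)\ \text{ if }t_n\neq+\infty,\qquad
\vd_{\ut}(\gamma_u)=\frac{-1}{(n-1)!}\prod_{j<n}(u-t_j)\ \text{ if }t_n=+\infty.
\end{equation}
This is the normalized Vandermonde determinant of \cite[Notation 1.2]{Li25}. The vectors $\gamma_{t_j}$ form a basis of its kernel. The set $\UUU_n$ consists of the forms $c\vd_{\us}+id\vd_{\ut}$ with $d>0$ and either
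\[
c>0,\ \ s_1<t_1<\dots<s_n<t_n,\qquad\text{or}\qquad c<0,\ \ t_1<s_1<\dots<t_n<s_n.
\]
\end{Not}

\begin{Thm}[{\cite[Theorem 1.3]{Li25}}]\label{thm:main}
Suppose that $(X,H)$ satisfies Conjecture \ref{conj}.
\begin{enumerate}[(1)]
\item (Uniqueness) Any two families as in the conjecture differ by an even shift.
\item (Restriction) Every smooth subvariety $Y\subset X$ carries a stability condition.
\end{enumerate}
Now let $\sigma=(\cP,Z)\in\Stab^*_H(X)$, and let $E$ and $F$ be $\sigma$-stable.
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item (Geometric) Every skyscraper sheaf $\cO_x$ is $\sigma$-stable. If $\lambda_H(E)\in\R\gamma_{+\infty}$, then $E$ is a shift of a skyscraper sheaf.
\item (Bayer Vanishing Lemma) If $\phi_\sigma(E)\geq\phi_\sigma(F)$ and $E$ is not a shift of a skyscraper sheaf, then $\Hom(E(mH),F)=0$ for all integers $m\geq1$.
\item (Bound on the character) There is exactly one $\ut$ such that $\vd_{\ut}$ lies in the real span of $\Re Z$ and $\Im Z$ and vanishes on $E$. For this tuple, $\lambda_H(E)=\sum_j(-1)^ja_j\gamma_{t_j}$ with all $a_j\geq0$ or all $a_j\leq0$.
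\end{enumerate}
\end{Thm}

\begin{Rem}
We add three comments on the statement.
\begin{enumerate}[(1)]
\item In (5), the requirement that $\vd_{\ut}$ lie in the span of $\Re Z$ and $\Im Z$ is implicit in \cite[Theorem 1.3]{Li25} and explicit in \cite[Remark 8.12]{Li25}. Without it, $\ut$ is not unique for $n\geq2$.
\item We prove (2) for all closed subschemes, with the same form of numerical criterion as in \cite[Corollary 8.8]{Li25}; see Corollary \ref{cor:rest}. In (4) we allow $F$ to be a shifted skyscraper sheaf.
\item The conjecture holds for curves, surfaces and many threefolds, but not for all $(X,H)$; see \cite[Remark 1.4]{Li25}. We do not discuss the weaker $\Stab^d$ Conjectures mentioned there.
\end{enumerate}
\end{Rem}

\subsection{Stable characters as averages}
We view a central charge $Z$ as the complex polynomial $t\mapsto Z(\gamma_t)$. Up to scalars, $\UUU_n$ is then the set of polynomials of degree $n$ with all roots in the upper half-plane. The proof starts from (5), written as
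\[
\frac{\lambda_H(E)}{Z(E)}=\sum_{j=1}^n\mu_j\,\frac{\gamma_{t_j}}{Z(\gamma_{t_j})},\qquad \mu_j\geq0,\quad\sum_j\mu_j=1.
\]
When $Z$ moves, this formula says that the phase of $E$ changes at an average of the rates at which the arguments of the $Z(\gamma_{t_j})$ change, divided by $\pi$. Applied to a translation and to a line segment, it bounds the effect of $\otimes\,\cO_X(mH)$ on phases from both sides. The lower bound gives (3) and (4), and the upper bound gives (2). Statement (1) follows by induction on hyperplane sections.

\subsection{Relation to earlier work}
The proof in \cite{Li25} constructs a space of reduced stability conditions with an order relation and transfers the conjecture to that space. It also needs estimates on root separation and an inductive construction of quadratic forms \cite[Sections 2, 4, 8 and Appendix C]{Li25}. Sections \ref{sec:poly} and \ref{sec:phase} below replace all of this. In particular, we prove that points are stable without restricting to any subvariety.

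Restriction has been revisited since. Li reports a mistake in the original argument and corrects it in \cite[Theorem 6.5]{Li26}. The corrected proof combines a resolution by line bundles with Polishchuk's theorem \cite[Corollary 2.2.2]{Pol07}, which rests on t-structures in unbounded derived categories. An effective version is in \cite{CF26}. The paper \cite{LLL26} treats singular schemes and characterizes skyscraper sheaves for the stability conditions constructed there. These works imply the bare existence statement (2) without the conjecture. We use none of their results, and we know of no later proof of the whole theorem.

Several of our ideas come from these sources. Lemma \ref{lem:nowall} is a variant of the nested wall lemma \cite[Lemma 2.9]{Li25}. Cheng and Feyzbakhsh control phases through $\dot Z/Z$ along a path in \cite[Theorem 2.4 and Lemma 2.5]{CF26}. They bound its modulus on products of elliptic curves, whereas we determine the sign of its imaginary part. The iterated cones in Proposition \ref{prop:rest} adapt the hypersurface argument of \cite[Lemma 6.2]{Li25}; compare \cite[Theorem 2.5.2]{AP06}. Here they work in any codimension and yield both the filtrations and the $\Hom$ vanishing, so Polishchuk's theorem is not needed. The resolution in Corollary \ref{cor:rest} follows \cite{Li26}, and Section \ref{sec:unique} shortens the argument of \cite[Proposition 6.11]{Li25}.

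\subsection*{Organization of the paper}
Section \ref{sec:poly} recalls the basic facts and rewrites the conjecture in terms of polynomials. Section \ref{sec:phase} proves (5), (3) and (4). Section \ref{sec:rest} proves (2), and Section \ref{sec:unique} proves (1).

\section{Central charges as polynomials}\label{sec:poly}

\subsection{Notions and standard facts}
Functors are derived and points are closed. For $\sigma=(\cP,Z)$, we write $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ for the largest and smallest Harder--Narasimhan (HN) phases of $E$, with $\phi^-_\sigma(0)=+\infty$. The support property says that $\|\lambda_H(E)\|\leq C|Z(E)|$ for some constant $C$ and all semistable $E$.

Each $\cP(\phi)$ is abelian of finite length. Refining the HN filtration therefore presents any object as an iterated extension of finitely many stable objects, its \emph{stable factors}. A non-zero morphism between stable objects of equal phase is an isomorphism.

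The space $\Stab_H(X)$ is Hausdorff, the functions $\sigma\mapsto\phi^\pm_\sigma(E)$ are continuous, and $\sigma\mapsto Z$ is a local homeomorphism \cite{Bri07,Bay19}. Hence \emph{lifts are unique}: if two continuous families over a connected base have the same central charges and agree at one point, they agree everywhere. The group $\C$ acts continuously. In our convention, $w\cdot\sigma$ has central charge $e^wZ$ and the same stable objects as $\sigma$, with phases increased by $\Im w/\pi$.

For a fixed object $E$, semistability is a closed condition on $\sigma$, and stability is an open one. We recall the reason for the latter. Let $E$ be $\sigma$-stable of phase $\phi$. The $\sigma$-semistable objects $G$ with $|Z(G)|\leq2|Z(E)|$ have finitely many classes. So for some $\eta\in(0,\frac13)$, none of them satisfies $0<|\phi_\sigma(G)-\phi|\leq\eta$. Take $\sigma'$ so close to $\sigma$ that all values of $\phi^\pm$ change by less than $\eta/2$. Split $E$ into $\sigma'$-stable factors, and split these into $\sigma$-stable factors $G_l$. Then $|\phi_\sigma(G_l)-\phi|\leq\eta$ and $\sum Z(G_l)=Z(E)$, whence $|Z(G_l)|\leq2|Z(E)|$. Thus all $G_l$ lie in $\cP(\phi)$, so there is only one of them, and $E$ is $\sigma'$-stable.

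\begin{Lem}[Paths without walls]\label{lem:nowall}
Let $\sigma_s=(\cP_s,Z_s)$, $s\geq0$, be a continuous path, and let $V\subset\Lambda_\R$ be a subspace with $Z_s(V)\subset\R$ for all $s$. Let $E$ be $\sigma_0$-stable. Suppose that whenever $E$ is $\sigma_s$-semistable, its $\sigma_s$-stable factors have classes in $V$. Then $E$ is $\sigma_s$-stable for all $s$, with constant phase.
\end{Lem}
\begin{proof}
The set $S$ of parameters at which $E$ is stable is open. At a point $s$ of its closure, $E$ is semistable, and its stable factors have a common phase. Near $s$ these factors stay stable. Their phases are continuous and integral, hence constant. Since $S$ contains points arbitrarily close to $s$, there is only one factor. So $S$ is also closed, and $S=[0,\infty)$. The phase of $E$ is constant for the same reason as above.
\end{proof}

\begin{Lem}\label{lem:nak}
Let $f$ be a section of a line bundle $L$ on a variety $Y$, and let $A\in\Db(Y)$. If $f\colon A\to A\otimes L$ has a left inverse, then $f$ has no zero on $\supp A$.
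\end{Lem}
\begin{proof}
Let $M$ be the stalk of a cohomology sheaf of $A$ at a zero of $f$. After trivializing $L$, a left inverse $r$ gives $M=r(fM)\subset fM$. By Nakayama's lemma, $M=0$.
\end{proof}

\subsection{Roots in the upper half-plane}
For $Z\in\Hom(\Lambda_H,\C)$, let $p_Z\in\C[z]$ be the polynomial with $p_Z(t)=Z(\gamma_t)$ for $t\in\R$. This identifies central charges with polynomials of degree at most $n$; we write $p\mapsto Z_p$ for the inverse. Note that $Z(\gamma_{+\infty})$ is $n!$ times the coefficient of $z^n$. Set
\[
\MMM=\Big\{\prod_{j=1}^n(z-z_j)\;\Big|\;\Im z_j>0\Big\},\qquad \VVV=\{e^wZ_p\mid p\in\MMM,\ w\in\C\}.
\]
The space $\MMM$ is connected. For $p\in\MMM$, put $\theta_p(t)=\frac1\pi\sum_j\arg(t-z_j)$, with arguments in $(-\pi,0)$, and put $\theta_p(+\infty)=0$. Then $\pi\theta_p(t)$ is an argument of $Z_p(\gamma_t)$, and
\begin{equation}\label{eq:theta}
\pi\theta_p'(t)=\Im\frac{p'(t)}{p(t)}=\sum_j\frac{\Im z_j}{|t-z_j|^2}>0\qquad(t\in\R).
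\end{equation}
So $\theta_p\colon\Rb\to(-n,0]$ is an increasing bijection. Part (3) of the next lemma is the classical Hermite--Biehler theorem, with the signs made explicit.

\begin{Lem}\label{lem:HB}
The following statements hold.
\begin{enumerate}[(1)]
\item Let $Z\in\VVV$ and let $\ell\subset\C$ be a real line through $0$. Then $Z(\gamma_t)\in\ell$ for exactly $n$ values $t_1<\dots<t_n$ in $\Rb$. The numbers $Z(\gamma_{t_j})$ alternate between the two rays of $\ell\setminus\{0\}$.
\item A continuous path $Z_s$ that starts in $\VVV$ stays in $\VVV$, provided $Z_s(\gamma_t)\neq0$ for all $s$ and all $t\in\Rb$.
\item $\UUU_n=\{e^wZ_p\mid p\in\MMM,\ 0\leq\Im w<\pi\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows from the description of $\theta_p$. In (2), the degree stays equal to $n$, so the roots move continuously, and they never meet $\R$.

(3) By \eqref{eq:B} and the intermediate value theorem, $Z\in\UUU_n$ if and only if, for some $\ut$,
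\begin{equation}\label{eq:U}
\Im Z\in\R_{>0}\vd_{\ut}\qquad\text{and}\qquad(-1)^{n-j}Z(\gamma_{t_j})>0\ \text{ for all }j.
\end{equation}
Let $Z=e^wZ_p$ with $0\leq\Im w<\pi$, and define $t_j$ by $\Im w+\pi\theta_p(t_j)=(j-n)\pi$. Both $\Im Z(\gamma_t)$ and $\vd_{\ut}(\gamma_t)$ are negative for $t_{n-1}<t<t_n$, where $t_0=-\infty$. So \eqref{eq:U} holds.

Conversely, assume \eqref{eq:U} and write $p_Z=f+ig$ with $f,g$ real. The number $Z(\gamma_{+\infty})$ has positive imaginary part if $t_n\neq+\infty$, and is positive otherwise. So $p_Z$ has degree $n$, and its leading coefficient has argument in $[0,\pi)$. By partial fractions,
\[
\frac{f(z)}{g(z)}=c-rz+\sum_{t_j\neq+\infty}\frac{r_j}{z-t_j},\qquad c\in\R,\quad r\geq0,\quad r_j=\frac{f(t_j)}{g'(t_j)}>0.
\]
For $\Im z\leq0$ and $z\notin\{t_j\}$, this has non-negative imaginary part, so it differs from $-i$. Also $p_Z(t_j)\neq0$ for finite $t_j$. Hence all roots of $p_Z$ lie in the upper half-plane.
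\end{proof}

\subsection{The family}
From now on we assume Conjecture \ref{conj}. For $p\in\MMM$, let $\sigma_p$ be the member of $\Stab^*_H(X)$ with central charge $Z_p$. It depends continuously on $p$. By Lemma \ref{lem:HB}.(3) and uniqueness of lifts,
\begin{equation}\label{eq:family}
\Stab_H^*(X)=\{w\cdot\sigma_p\mid p\in\MMM,\ 0\leq\Im w<\pi\}\ \subset\ \Sigma:=\{w\cdot\sigma_p\mid p\in\MMM,\ w\in\C\}.
\end{equation}
Every path $Z_s$ in $\VVV$ lifts to $\Sigma$, starting from any point of $\Sigma$ above $Z_0$. Indeed, write $Z_s=e^{w_s}Z_{q_s}$ with $q_s\in\MMM$ and $w_s$ continuous, and take $w_s\cdot\sigma_{q_s}$.

For $p\in\MMM$ and $s\in\R$, put $p_s(z)=p(z+s)$. Tensoring by $\cO_X(H)$ acts on $\Lambda_\R$ by $\gamma_t\mapsto\gamma_{t+1}$. Comparing central charges, we get from Conjecture \ref{conj} that $\sigma_{p_m}\otimes\cO_X(mH)=\sigma_p$ for integers $m\geq1$. In other words,
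\begin{equation}\label{eq:twist}
E\text{ is $\sigma_{p_m}$-(semi)stable of phase }\phi\iff E(mH)\text{ is $\sigma_p$-(semi)stable of phase }\phi.
\end{equation}

\section{Comparing phases}\label{sec:phase}

\subsection{Bounds for the numerical characters}
\begin{Prop}[Averaging formula]\label{prop:avg}
Let $\sigma=(\cP,Z)\in\Sigma$ and let $E$ be $\sigma$-stable. Let $t_1<\dots<t_n$ be the values for which $Z(\gamma_t)\in\R Z(E)$. Then, in $\Lambda_H\otimes\C$,
\begin{equation}\label{eq:avg}
\frac{\lambda_H(E)}{Z(E)}=\sum_{j=1}^n\mu_j\,\frac{\gamma_{t_j}}{Z(\gamma_{t_j})}\qquad\text{with }\mu_j\geq0\text{ and }\sum_j\mu_j=1.
\end{equation}
\end{Prop}
\begin{proof}
Using the $\C$-action, we may assume $Z(E)=1$. The vectors $e_j=\gamma_{t_j}/Z(\gamma_{t_j})$ form a basis of the hyperplane $V=\Ker\Im Z\subset\Lambda_\R$. So $\lambda_H(E)=\sum\mu_je_j$ with $\mu_j\in\R$, and applying $Z$ gives $\sum\mu_j=1$.

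Fix $k$, and choose a real linear form $W$ with $W(e_k)=1$ and $W(e_j)=0$ for $j\neq k$. Consider $Z_s=Z+sW$ for $s\geq0$. We have $\Im Z_s(\gamma_t)\neq0$ unless $t$ is some $t_j$, and $Z_s(e_j)\geq1$. By Lemma \ref{lem:HB}.(2), this path stays in $\VVV$, so it lifts to a path $\sigma_s$ starting at $\sigma$.

If $E$ is $\sigma_s$-semistable, its stable factors have real central charge, so their classes lie in $\Ker\Im Z_s=V$. By Lemma \ref{lem:nowall}, $E$ is $\sigma_s$-stable for all $s\geq0$. Thus $Z_s(E)=1+s\mu_k$ never vanishes, and $\mu_k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(5)]
A real combination of $\Re Z$ and $\Im Z$ vanishes on $E$ exactly when it is a multiple of $\Im(Z/Z(E))$. This form is a non-zero multiple of $\vd_{\ut}$ for the tuple in Proposition \ref{prop:avg}, and for no other tuple. By Lemma \ref{lem:HB}.(1), the real numbers $Z(E)/Z(\gamma_{t_j})$ alternate in sign. Now multiply \eqref{eq:avg} by $Z(E)$.
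\end{proof}

\subsection{Monotonicity}
A dot denotes the derivative in $s$.

\begin{Prop}\label{prop:mono}
Let $\sigma_s$, $s\in[0,b]$, be a continuous path in $\Sigma$ with $Z_s$ differentiable. Assume that $\Im\big(\dot Z_s(\gamma_t)/Z_s(\gamma_t)\big)\geq0$ for all $s$ and all $t\in\Rb$. Then $s\mapsto\phi^-_{\sigma_s}(E)$ is non-decreasing for every $E\neq0$.
\end{Prop}
\begin{proof}
Let $A$ be $\sigma_s$-stable. Applying $\dot Z_s$ to \eqref{eq:avg} for $A$, we find
\begin{equation}\label{eq:speed}
\pi\frac{d}{ds}\phi_{\sigma_s}(A)=\Im\frac{\dot Z_s(A)}{Z_s(A)}=\sum_j\mu_j\Im\frac{\dot Z_s(\gamma_{t_j})}{Z_s(\gamma_{t_j})}\geq0.
\end{equation}
Put $u(s)=\phi^-_{\sigma_s}(E)$ and let $c<b$. The $\sigma_c$-stable factors of $E$ have phases at least $u(c)$. They stay stable on some interval $[c,c+\varepsilon)$, where their phases do not decrease by \eqref{eq:speed}. Since $E$ is an iterated extension of them, $u\geq u(c)$ on that interval.

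Now let $a<a'$ in $[0,b]$. As $u$ is continuous, there is a largest $c\in[a,a']$ with $u(c)\geq u(a)$. By the above, $c=a'$.
\end{proof}

For $p\in\MMM$ and an integer $m\geq1$, define
\[
\delta_m(p)=\max_{t\in\R}\big(\theta_p(t+m)-\theta_p(t)\big).
\]
The maximum exists because the difference is positive and tends to $0$ at $\pm\infty$. It increases with $m$. By \eqref{eq:theta}, for $a>0$ we have
\begin{equation}\label{eq:large}
\delta_m\big((z-ia)^n\big)\leq\frac{mn}{\pi a}.
\end{equation}

\begin{Cor}\label{cor:twist}
Let $p\in\MMM$, $m\geq1$ and $0\neq E\in\Db(X)$. Take phases with respect to $\sigma_p$.
\begin{enumerate}[(1)]
\item We have $\phi^-(E(mH))\geq\phi^-(E)$. The inequality is strict if $E$ is stable and $\lambda_H(E)\notin\R\gamma_{+\infty}$.
\item If $\delta:=\delta_m(p)<1$, then $\phi^-(E(mH))\leq\phi^-(E)+\delta$.
\end{enumerate}
\end{Cor}
\begin{proof}
By \eqref{eq:twist}, $\phi^-(E(mH))=\phi^-_{\sigma_{p_m}}(E)$.

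(1) Consider the path $\sigma_{p_s}$, $s\in[0,m]$. Here $\Im(\dot Z_s(\gamma_t)/Z_s(\gamma_t))$ equals $\pi\theta_p'(t+s)>0$ for $t\in\R$, and $0$ for $t=+\infty$. So Proposition \ref{prop:mono} gives the inequality. If $E$ is stable and $\lambda_H(E)\notin\R\gamma_{+\infty}$, then $\mu_j>0$ for some finite $t_j$. The derivative \eqref{eq:speed} for $A=E$ is then positive at $s=0$, and the inequality is strict.

(2) Consider the segment $Z_s=(1-s)Z_{p_m}+se^{i\pi\delta}Z_p$, $s\in[0,1]$. For $t\in\Rb$, the ratio $\rho=Z_1(\gamma_t)/Z_0(\gamma_t)$ has argument $\pi(\delta+\theta_p(t)-\theta_p(t+m))\in[0,\pi)$. Therefore
\[
Z_s(\gamma_t)=(1-s+s\rho)Z_0(\gamma_t)\neq0,\qquad
\Im\frac{\dot Z_s(\gamma_t)}{Z_s(\gamma_t)}=\frac{\Im\rho}{|1-s+s\rho|^2}\geq0.
\]
By Lemma \ref{lem:HB}.(2), the segment lies in $\VVV$. The argument of its leading coefficient $1-s+se^{i\pi\delta}$ runs from $0$ to $\pi\delta$. So the lift that starts at $\sigma_{p_m}$ ends at $(i\pi\delta)\cdot\sigma_p$. Apply Proposition \ref{prop:mono} to this lift.
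\end{proof}

\subsection{Skyscraper sheaves and the Bayer Vanishing Lemma}
\begin{proof}[Proof of Theorem \ref{thm:main}.(3) and (4)]
By \eqref{eq:family}, we may assume $\sigma=\sigma_p$.

\smallskip\noindent\textbf{Step 1}: \emph{If $E$ is stable and $\lambda_H(E)\in V:=\R\gamma_{+\infty}$, then $E(mH)$ is stable of the same phase for all $m\geq1$.}

Along the path $\sigma_s=\sigma_{p_s}$, we have $Z_s(\gamma_{+\infty})=n!$. Suppose that $E$ is $\sigma_s$-semistable, with stable factors $A_l$. Let $\ut$ be given by Lemma \ref{lem:HB}.(1) for $Z_s$ and the line $\R$, so that $t_n=+\infty$. By Proposition \ref{prop:avg}, all the vectors $\lambda_H(A_l)/Z_s(A_l)$ lie in the simplex with vertices $e_j=\gamma_{t_j}/Z_s(\gamma_{t_j})$. Their average with the positive weights $Z_s(A_l)/Z_s(E)$ is the vertex $e_n$. So each of them equals $e_n$, and $\lambda_H(A_l)\in V$. The claim follows from Lemma \ref{lem:nowall} and \eqref{eq:twist}.

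\smallskip\noindent\textbf{Step 2}: \emph{Such an object $E$ is a shift of a skyscraper sheaf.}

Take $mH$ very ample and $x\in\supp E$. Let $f$ be a section of $\cO_X(mH)$ vanishing at $x$. By Lemma \ref{lem:nak}, the map $f\colon E\to E(mH)$ is not an isomorphism, so by Step 1 it is zero. These sections cut out the reduced point $x$. Hence every $\cH^k(E)$ is a direct sum of copies of $\cO_x$.

We finish as for point objects in \cite{BO01}. Let $a\leq b$ be the lowest and highest degrees in which $E$ has cohomology. A non-zero map $\cH^b(E)\to\cH^a(E)$ yields a morphism
\[
E[b]\to\cH^b(E)\to\cH^a(E)\to E[a]
\]
that is non-zero on $\cH^0$. Since $E$ is stable, $a=b$. Since $E$ is indecomposable, $E[a]\cong\cO_x$.

\smallskip\noindent\textbf{Step 3}: \emph{Statement (4) holds.}

By Step 2, the object $E$ in (4) has $\lambda_H(E)\notin V$. Corollary \ref{cor:twist}.(1) gives $\phi^-(E(mH))>\phi(E)\geq\phi(F)$, and the vanishing follows.

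\smallskip\noindent\textbf{Step 4}: \emph{Every $\cO_x$ is stable.}

Let $A$ be a stable subobject of the first HN factor of $\cO_x$, of the same phase. Then $\Hom(A(H),\cO_x)\cong\Hom(A,\cO_x)\neq0$, so $\phi^-(A(H))\leq\phi^+(\cO_x)=\phi(A)$. By Corollary \ref{cor:twist}.(1) and Step 2, $A$ is a shift of some $\cO_y$. It has a non-zero map to $\cO_x$, so $y=x$.
\end{proof}

\section{Restriction theorem}\label{sec:rest}
Let $\iota\colon Y\hookrightarrow X$ be a non-empty closed subscheme with ideal sheaf $I$. For $\sigma=(\cP,Z)\in\Stab_H(X)$, put
\[
\sigma|_Y=(\cP|_Y,Z\circ\iota_*),\qquad \cP|_Y(\phi)=\{E\in\Db(Y)\mid\iota_*E\in\cP(\phi)\}.
\]
Since $X$ is smooth, $\iota^*$ maps $\Db(X)$ to $\Db(Y)$. By the projection formula, the unit $A\to\iota_*\iota^*A$ has cone $A\otimes I[1]$.

\begin{Prop}\label{prop:rest}
Assume that
\begin{equation}\label{eq:I}
\phi^-_\sigma(G\otimes I[1])>\phi^-_\sigma(G)\qquad\text{for all }0\neq G\in\Db(X).
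\end{equation}
Then $\sigma|_Y$ is a stability condition. An object $E$ is $\sigma|_Y$-stable if and only if $\iota_*E$ is $\sigma$-stable.
\end{Prop}
\begin{proof}
\textbf{Step 1}: \emph{Iterated cones.} Let $E\in\Db(Y)$, and take any distinguished triangle
\begin{equation}\label{eq:tri}
A\to\iota_*E\xrightarrow{b}B\qquad\text{with }A\in\cP(\geq\phi),\ B\in\cP(\leq\phi).
\end{equation}
Put $A_0=A$ and $A_{k+1}=A_k\otimes I[2]$. By \eqref{eq:I} and induction, $A_k\in\cP(\geq\phi)$ and $A_{k+1}[-1]\in\cP(>\phi)$. If the cohomology sheaves of $A$ lie in degrees $\leq N$, then those of $A_k$ lie in degrees $\leq N-2k$. Starting from $E_0=E$ and $b_0=b$, we construct distinguished triangles
\begin{equation}\label{eq:tower}
A_k\to\iota_*E_k\xrightarrow{b_k}B,\qquad \iota^*A_k\to E_k\xrightarrow{g_k}E_{k+1},\qquad\text{with }b_{k+1}\circ\iota_*g_k=b_k.
\end{equation}
Given the first triangle, define the second by taking the cone of the adjoint map $\iota^*A_k\to E_k$. The octahedral axiom for $A_k\to\iota_*\iota^*A_k\to\iota_*E_k$ gives a distinguished triangle
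\[
A_{k+1}[-1]\to B\xrightarrow{h}\iota_*E_{k+1},\qquad h\circ b_k=\iota_*g_k.
\]
Its first arrow vanishes by comparison of phases. So $h$ has a left inverse $b_{k+1}$, with fibre $A_{k+1}$, and $b_{k+1}\circ\iota_*g_k=b_k$.

\smallskip\noindent\textbf{Step 2}: \emph{HN filtrations.} Choose $r$ and then $k$ so that the cohomology sheaves of $B$ lie in degrees $\geq r$, and those of $A_k$ in degrees $<r$. Then $b_k$ is isomorphic to the standard truncation map $\iota_*E_k\to\tau^{\geq r}\iota_*E_k=\iota_*\tau^{\geq r}E_k$. So $b$ is isomorphic to the push-forward of $E\to E_k\to\tau^{\geq r}E_k$. Thus every triangle \eqref{eq:tri} is, up to isomorphism, the push-forward of a triangle $E'\to E\to E''$. Taking for $B$ the last HN factor of $\iota_*E$, we obtain an HN filtration of $E$ by induction on the number of factors.

\smallskip\noindent\textbf{Step 3}: \emph{$\Hom$ vanishing.} Let $E\in\cP|_Y(\phi)$ and $F\in\cP|_Y(\psi)$ with $\phi>\psi$. Apply Step 1 with $A=\iota_*E$ and $B=0$. Then $\iota_*E_k\cong A_k$, so $\Hom(E_k,F)=0$ for large $k$ for degree reasons. For all $k$, we have $\Hom(\iota^*A_k,F)=\Hom(A_k,\iota_*F)=0$. Descending induction along \eqref{eq:tower} gives $\Hom(E,F)=0$.

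\smallskip
So $\cP|_Y$ is a slicing. As $\iota_*$ kills no non-zero object, $\sigma|_Y$ inherits the compatibility with the central charge, and the support property for the image of $\lambda_H\circ\iota_*$. Finally, by Step 2, a short exact sequence in $\cP(\phi)$ with middle term $\iota_*E$ comes from one in $\cP|_Y(\phi)$. Conversely, short exact sequences push forward. Hence $E$ is stable exactly when $\iota_*E$ is.
\end{proof}

\begin{Cor}\label{cor:rest}
There is an integer $m_Y\geq1$, depending only on $X$, $H$ and $Y$, such that $\sigma_p|_Y$ is a stability condition whenever $\delta_{m_Y}(p)<1$. This applies to $p=(z-ia)^n$ for all $a>nm_Y/\pi$. In particular, Theorem \ref{thm:main}.(2) holds.
\end{Cor}
\begin{proof}
As $H$ is ample, there is an exact sequence of coherent sheaves
\[
0\to K\to L_n\to\dots\to L_0\to I\to0,\qquad L_j=\cO_X(-m_jH)^{\oplus r_j},\quad m_j\geq1.
\]
Put $m_Y=\max_jm_j$. The complex $L=[L_n\to\dots\to L_0]$ fits into a triangle $K[n]\to L\to I$. This splits, because $\Ext^{n+1}(I,K)=0$ on $X$. So $G\otimes I$ is a direct summand of an iterated extension of the objects $G(-m_jH)[j]$. By Corollary \ref{cor:twist}.(2),
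\[
\phi^-(G\otimes I)\geq\min_j\phi^-(G(-m_jH))\geq\phi^-(G)-\delta_{m_Y}(p)>\phi^-(G)-1.
\]
This is \eqref{eq:I}. The second assertion follows from \eqref{eq:large}.
\end{proof}

\begin{Rem}
The condition $\delta_m(p)<1$ says that $t_{j+1}-t_j>m$ for all $j$ and every $\vd_{\ut}$ in the real span of $\Re Z_p$ and $\Im Z_p$. It is therefore the root separation condition of \cite[Section 8]{Li25}.
\end{Rem}

\section{Uniqueness}\label{sec:unique}

\begin{Lem}\label{lem:points}
The phase $\phi_{\sigma_p}(\cO_x)$ is an even integer that depends neither on $p\in\MMM$ nor on $x\in X$.
\end{Lem}
\begin{proof}
Since $Z_p(\cO_x)=n!$, the phase is an even integer. It is continuous in $p$, hence independent of $p$. By Bertini's theorem, two given points $x,y$ lie on a smooth connected curve $C\subset X$. Choose $p$ so that $\sigma_p|_C$ is a stability condition. Some stable factor of $\cO_C$ has non-zero rank. Being indecomposable, it is a shift of a vector bundle $G$. On $C$ we have $\Hom(G,\cO_x)\neq0\neq\Hom(\cO_x,G[1])$, and likewise for $y$. So both phases lie in $[\phi(G),\phi(G)+1]$, and they are equal.
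\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(1)]
Let $\sigma_p$ and $\sigma'_p$ come from two families as in Conjecture \ref{conj}. By Lemma \ref{lem:points}, after an even shift of the second family, all skyscraper sheaves have one and the same phase in both. By \eqref{eq:family} and uniqueness of lifts, it suffices to show $\sigma_p=\sigma'_p$ for a single $p$.

Take $mH$ very ample, and choose smooth subvarieties $Y_0\subset\dots\subset Y_n=X$, each a general hyperplane section of the next with respect to $mH$. By Corollary \ref{cor:rest}, we can fix $p$ such that $\sigma_p$ and $\sigma_p'$ restrict to every $Y_k$. We prove by induction on $k$ that the two restrictions agree. Note that HN phases on $Y_k$ can be computed after pushing forward to $X$.

For an object with finite support, the filtration by cohomology sheaves is the HN filtration for both restrictions. This settles $k=0$. Let $k\geq1$, and write $\cP$ and $\cP'$ for the two slicings on $Y_k$. They give the same phases $\phi^\pm$ to objects with finite support and, by induction, to objects pushed forward from $Y_{k-1}$.

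\smallskip\noindent\textbf{Step 1}: \emph{$\cP'(\leq\phi)\subset\cP(\leq\phi+1)$ for all $\phi$, and symmetrically.}

Let $F\in\cP'(\leq\phi)$. Take the triangle $A\to F\to B$ with $A\in\cP(>\phi+1)$ and $B\in\cP(\leq\phi+1)$. We have
\begin{equation}\label{eq:test}
\Hom(T,A)=0\qquad\text{for all }T\in\cP(>\phi)\cap\cP'(>\phi),
\end{equation}
because $\Hom(T,B[-1])=0=\Hom(T,F)$. Let $f$ be the equation of $Y_{k-1}$ in $Y_k$, and form the triangle $T\to A\xrightarrow{f}A(mH)$. By Corollary \ref{cor:twist}.(1), $A(mH)[-1]\in\cP(>\phi)$, so $T\in\cP(>\phi)$. Since $T$ is pushed forward from $Y_{k-1}$, it also lies in $\cP'(>\phi)$. By \eqref{eq:test}, the map $T\to A$ is zero, so $f$ has a left inverse. By Lemma \ref{lem:nak}, the support of $A$ misses the ample divisor $Y_{k-1}$, and is therefore finite. Now \eqref{eq:test} applies to $T=A$, and $A=0$.

\smallskip\noindent\textbf{Step 2}: \emph{$\cP'(\leq\phi)\subset\cP(\leq\phi)$ for all $\phi$, and symmetrically.}

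We recall the argument of \cite[Lemma 6.4]{Bri07}; see also \cite[Lemma 4.7]{FLZ22}. Let $F\in\cP'(\leq\phi)$, and take the triangle $A\to F\to B$ with $A\in\cP(>\phi)$ and $B\in\cP(\leq\phi)$. Step 1 gives $F\in\cP(\leq\phi+1)$, so $A\in\cP(\leq\phi+1)$. It gives $B[-1]\in\cP'(\leq\phi)$, so $A\in\cP'(\leq\phi)$. It also gives $\cP'(\leq\phi-1)\subset\cP(\leq\phi)$, so $A$ has no non-zero map to $\cP'(\leq\phi-1)$. Altogether,
\[
A\in\cP((\phi,\phi+1])\cap\cP'((\phi-1,\phi]).
\]
If $A$ were non-zero, its central charge, which is the same for both stability conditions, would lie in two disjoint half-open half-planes. So $A=0$.

\smallskip
A slicing is determined by its subcategories $\cP(\leq\phi)$. Hence $\cP=\cP'$, and the case $k=n$ gives $\sigma_p=\sigma'_p$.
\end{proof}

\begin{thebibliography}{LLL$^+$26}

\bibitem[AP06]{AP06} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006), 89--130.

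\bibitem[Bay19]{Bay19} A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019), 1597--1613.

\bibitem[BO01]{BO01} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[CF26]{CF26} Y.~Cheng and S.~Feyzbakhsh, \emph{Stability conditions on threefolds}, arXiv:2607.04788.

\bibitem[FLZ22]{FLZ22} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5669--5690.

\bibitem[Li25]{Li25} C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995 (numbering as in the version of June 2025).

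\bibitem[Li26]{Li26} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[LLL$^+$26]{LLL26} C.~Li, Zh.~Liu, Zi.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[Pol07]{Pol07} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

\end{thebibliography}
\end{document}
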